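# The orbit method for solvable Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a finite-dimensional solvable Lie superalgebra over an algebraically closed field of characteristic zero, and let $G$ be the algebraic adjoint group of $\mathfrak g_{\bar0}$. We classify the graded prime and primitive ideals of $U(\mathfrak g)$. Earlier classifications assumed that $\mathfrak g$ is nilpotent or completely solvable. There are two main results.

(1) Twisted induction from polarizations gives a bijection from $\mathfrak g_{\bar0}^*/G$ onto the graded primitive spectrum of $U(\mathfrak g)$. It extends to the graded prime spectrum.

(2) The inverse is explicit. The intersection of a primitive ideal with $U(\mathfrak g_{\bar0})$ determines a centrally symmetric finite set of parallel orbits, and the ideal corresponds to the centre of this set.

## Introduction

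**0.1.** For a solvable Lie algebra, the Dixmier map identifies coadjoint orbits with primitive ideals of the enveloping algebra. This is the work of Dixmier, Conze, Duflo and Rentschler (see [BGR73], [Di96], [Re74]). Mathieu proved that the map is a homeomorphism [Ma91].

Among the problems that close [Kac77], Kac proposed extending the orbit method to Lie superalgebras. He treated the finite-dimensional simple modules of solvable Lie superalgebras, and Sergeev corrected and completed that classification [Se99]. Bell and Musson described the primitive quotients in the nilpotent case [BM90]. For completely solvable $\mathfrak g$, meaning that $\mathfrak g$ has a complete flag of ideals, Letzter obtained a ring-theoretic bijection between the graded prime ideals of $U(\mathfrak g)$ and the prime ideals of $U(\mathfrak g_{\bar0})$ [Le92]. Herscovich constructed the Dixmier map by polarizations for nilpotent $\mathfrak g$ and proved it bijective [He12]. To our knowledge, the general solvable case has remained open.

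The obstacle is that Lie's theorem fails for superalgebras. A minimal ideal can have dimension greater than one, and a weight of $\mathfrak g_{\bar0}$ on $\mathfrak g_{\bar1}$ need not vanish on $[\mathfrak g_{\bar1},\mathfrak g_{\bar1}]$. Both happen for $\mathfrak{gl}(1|1)\ltimes k^{1|1}$. Shifting a linear form by a weight can therefore change its polarizations, and even their dimension.

**0.2.** Let $\mathfrak g$ be any finite-dimensional solvable Lie superalgebra, and let $f\in\mathfrak g_{\bar0}^*$. A polarization of $f$ is a subalgebra $\mathfrak p$ that is a maximal isotropic subspace for the form $f([\,\cdot\,,\cdot\,])$. Let $M(f,\mathfrak p)$ be the module induced from the character $f+\frac12\operatorname{str}_{\mathfrak g/\mathfrak p}\operatorname{ad}$ of $\mathfrak p$.

**Theorem 0.1** (See Theorems 3.1, 6.1 and 6.2). *The annihilator $I(f)$ of $M(f,\mathfrak p)$ does not depend on $\mathfrak p$. The map $f\mapsto I(f)$ induces a bijection from $\mathfrak g_{\bar0}^*/G$ onto the set of graded primitive ideals of $U(\mathfrak g)$. It extends to a bijection from the irreducible closed $G$-stable subsets of $\mathfrak g_{\bar0}^*$ onto the graded prime ideals.*

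Write $I_0$ for the classical Dixmier map of $\mathfrak g_{\bar0}$. The next result recovers the orbit from the ideal.

**Theorem 0.2** (See Corollary 5.2 and Lemma 5.3). *Let $\beta_1,\dots,\beta_m$ be weights of $\mathfrak g_{\bar0}$ on $\mathfrak g_{\bar1}$ that restrict to the weights of $\mathfrak p_{\bar0}$ on $\mathfrak g_{\bar1}/\mathfrak p_{\bar1}$. The primes minimal over $I(f)\cap U(\mathfrak g_{\bar0})$ are the ideals*
$$I_0\big(f+\tfrac12(\pm\beta_1\pm\dots\pm\beta_m)\big).$$
*The orbit $Gf$ is the unique centre of symmetry of the corresponding set of orbits.*

**0.3.** The proof of surjectivity adapts an idea of Duan, Shu and Yao [DSY19]. For a Lie superalgebra of Cartan type, they work with the minimal parabolic subalgebra $\mathfrak g_{-1}\oplus\mathfrak g_0$, in which $\mathfrak g_{-1}$ is an odd abelian ideal. They study simple modules through the large modules induced from $\mathfrak g_0$. These have finite flags of standard modules, coming from $\bigwedge\mathfrak g_{-1}$. They also realize their coinduced modules as induced ones.

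We use both devices. The second places every simple module inside a module induced from $\mathfrak g_{\bar0}$. The first breaks that module up, with the odd part of an abelian ideal in the role of $\mathfrak g_{-1}$. Each step shifts the linear form, so we choose a new abelian ideal for each factor.

Several other ingredients are classical. Reduction along abelian ideals goes back to Mackey, Kirillov and Dixmier, and Lemma 2.3 is a super version of Blattner's criterion [Bl69]. Lemma 2.4 is an algebraic form of the usual partial Fourier transform. The existence of polarizations for Lie superalgebras appears in [He12], and the twist is the one used for finite-dimensional modules in [Se99]. We include proofs in the forms we need. The classification for Lie algebras is quoted.

**0.4.** Section 1 fixes notation and states the quoted results. Sections 2 and 3 construct the Dixmier map. Sections 4 and 5 treat induction from and restriction to the even part. The classification is proved in Section 6. Section 7 gives consequences and shows that the map, unlike the classical one, need not be continuous.

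## 1. Preliminaries

### 1.1. Conventions

The field $k$ is algebraically closed of characteristic zero, and $\mathfrak g$ is a finite-dimensional solvable Lie superalgebra over $k$. Put $U=U(\mathfrak g)$ and $U_0=U(\mathfrak g_{\bar0})$.

All subalgebras, ideals and modules are $\mathbb Z_2$-graded. The words *simple*, *prime* and *primitive* are meant in the graded sense, which for $U_0$ is the usual one. Parity change does not affect annihilators, and we suppress it. Linear forms on $\mathfrak g_{\bar0}$ are extended by zero on $\mathfrak g_{\bar1}$.

Let $X\subseteq\mathfrak g_{\bar0}^*$ be the space of forms vanishing on $[\mathfrak g_{\bar0},\mathfrak g_{\bar0}]$. By Lie's theorem for $\mathfrak g_{\bar0}$, the composition factors of the $\mathfrak g_{\bar0}$-module $\mathfrak g_{\bar1}$ are given by elements of $X$. We call these the *odd weights*, and write $\Gamma=\Gamma(\mathfrak g)$ for their $\mathbb Q$-span. Two properties will be used.

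- **(W1)** If $\mathfrak a$ is an abelian ideal, then $\Gamma$ vanishes on $\mathfrak a$, since $(\operatorname{ad}a)^2=0$ for $a\in\mathfrak a$. Moreover $\Gamma(\mathfrak g/\mathfrak a)\subseteq\Gamma$.
- **(W2)** If $\mathfrak h$ is a subalgebra, the weights of $\mathfrak h_{\bar0}$ on any subquotient of $\mathfrak g_{\bar1}$ are restrictions of odd weights of $\mathfrak g$.

### 1.2. Twisted induction

For a subalgebra $\mathfrak h$, the form $\theta_{\mathfrak g/\mathfrak h}(x)=\frac12\operatorname{str}(\operatorname{ad}x|_{\mathfrak g/\mathfrak h})$ is a character of $\mathfrak h$. For an $\mathfrak h$-module $N$, set
$$\operatorname{ind}_{\mathfrak h}^{\mathfrak g}N=U\otimes_{U(\mathfrak h)}(N\otimes k_{\theta_{\mathfrak g/\mathfrak h}}).$$
This functor is exact, and it is transitive because the supertrace is additive. If $\mathfrak a\subseteq\mathfrak h$ is an ideal of $\mathfrak g$, then $\theta_{\mathfrak g/\mathfrak h}$ vanishes on $\mathfrak a$. So twisted induction commutes with inflation from $\mathfrak g/\mathfrak a$.

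**Lemma 1.1.** *The annihilator of $\operatorname{ind}_{\mathfrak h}^{\mathfrak g}N$ depends only on $J=\operatorname{Ann}N$. Denote it by $\operatorname{ind}J$. If $J_1\cdots J_s\subseteq J$, then $(\operatorname{ind}J_1)\cdots(\operatorname{ind}J_s)\subseteq\operatorname{ind}J$.*

*Proof.* Let $J'$ be the image of $J$ under the automorphism $x\mapsto x-\theta_{\mathfrak g/\mathfrak h}(x)$ of $U(\mathfrak h)$. Since $U$ is free over $U(\mathfrak h)$, the annihilator of the subspace $1\otimes N$ is $UJ'$. Hence $\operatorname{ind}J$ is the largest two-sided ideal contained in $UJ'$. If $A_i\subseteq UJ_i'$ are two-sided ideals, then $A_1A_2\subseteq A_1J_2'\subseteq UJ_1'J_2'$. Iterating gives the last assertion. ∎

### 1.3. Polarizations

For $f\in\mathfrak g_{\bar0}^*$ put $B_f(x,y)=f([x,y])$. This form is alternating on $\mathfrak g_{\bar0}$ and symmetric on $\mathfrak g_{\bar1}$, and the two parts are orthogonal. All maximal isotropic graded subspaces contain the radical of $B_f$ and have the same dimension.

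A *polarization* of $f$ is such a subspace $\mathfrak p$ that is also a subalgebra. We then set
$$M(f,\mathfrak p)=\operatorname{ind}_{\mathfrak p}^{\mathfrak g}k_f .$$
The even part $\mathfrak p_{\bar0}$ is a polarization of $f$ in $\mathfrak g_{\bar0}$.

For $\nu\in X$, the forms $f$ and $f+\nu$ have the same polarizations in $\mathfrak g_{\bar0}$. For such a polarization $\mathfrak q$, put $V(f,\mathfrak q)=\operatorname{ind}_{\mathfrak q}^{\mathfrak g_{\bar0}}k_f$.

### 1.4. The even case

Let $G$ be the smallest algebraic subgroup of $\operatorname{Aut}\mathfrak g_{\bar0}$ whose Lie algebra contains $\operatorname{ad}\mathfrak g_{\bar0}$. It is connected. Let $\mathcal Z$ be the set of irreducible closed $G$-stable subsets of $\mathfrak g_{\bar0}^*$. For $Z\in\mathcal Z$, let $K$ be an algebraic closure of $k(Z)$, and let $\eta_Z\in\mathfrak g_{\bar0}^*\otimes K$ be the generic point of $Z$.

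**Theorem 1.2** ([Di96, Chapter 6], [BGR73], [Re74]; part (3) is [Ma91]).

1. *Every $f$ has a polarization $\mathfrak q$ in $\mathfrak g_{\bar0}$, and $I_0(f)=\operatorname{Ann}V(f,\mathfrak q)$ does not depend on $\mathfrak q$. The map $I_0$ induces a bijection from $\mathfrak g_{\bar0}^*/G$ onto the primitive ideals of $U_0$.*
2. *Form $I_0(\eta_Z)$ over $K$ and put $I_0(Z)=I_0(\eta_Z)\cap U_0$. Then $Z\mapsto I_0(Z)$ is a bijection from $\mathcal Z$ onto the prime ideals of $U_0$, and $I_0(\overline{Gf})=I_0(f)$.*
3. *We have $I_0(Z)\subseteq I_0(Z')$ if and only if $Z'\subseteq Z$.*

Part (3) is needed only in Section 7.

The group $G$ fixes $X$ pointwise, so $X$ acts on $\mathcal Z$ by translation. We have $V(f+\nu,\mathfrak q)\cong V(f,\mathfrak q)\otimes k_\nu$. Thus $I_0(Z+\nu)$ is the image of $I_0(Z)$ under an automorphism of $U_0$, and
$$d(Z):=\operatorname{GKdim}U_0/I_0(Z)\quad\text{satisfies}\quad d(Z+\nu)=d(Z)\qquad(\nu\in X).\tag{1.1}$$

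### 1.5. The extension $U_0\subseteq U$

By [BF93, Theorem 2.2], this is a twisted Frobenius extension. So there is $\chi\in X$ such that, for every $\mathfrak g_{\bar0}$-module $V$,
$$\operatorname{Hom}_{U_0}(U,V)\cong U\otimes_{U_0}(V\otimes k_\chi).\tag{1.2}$$

**Lemma 1.3.** *Let $P$ be a prime ideal of $U$.*

1. *$\operatorname{GKdim}U/P$ is the maximum of $\operatorname{GKdim}U_0/Q$ over the primes $Q\supseteq P\cap U_0$.*
2. *If $P\subsetneq P'$ with $P'$ prime, then $\operatorname{GKdim}U/P'<\operatorname{GKdim}U/P$.*

*Proof.* (1) The algebra $U/P$ is a finite module over $U_0/(P\cap U_0)$, so the two have the same dimension. Gelfand–Kirillov dimension is exact on finitely generated $U_0$-modules, so this dimension is attained at a minimal prime. See [KL00, Chapters 5 and 6].

(2) The nilradical of the Noetherian ring $U/P$ is nilpotent and stable under the parity automorphism, so it is zero. The annihilator of $P'/P$ is a graded ideal, and so is also zero. Hence $P'/P$ is essential, and it contains a regular element by Goldie's theorem. Apply [KL00, Proposition 3.15]. ∎

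## 2. Reduction along abelian ideals

### 2.1. Three cases

The following lemma takes the place of Lie's theorem.

**Lemma 2.1.** *A finite-dimensional simple $\mathfrak g$-module $W$ with $W\cong W^*$ is trivial.*

*Proof.* We may assume that $W$ is faithful. Suppose $\mathfrak g\ne0$, and take a nonzero abelian ideal $\mathfrak a$.

For $a\in\mathfrak a_{\bar0}$, the operator $\operatorname{ad}a$ is nilpotent, so the generalized eigenspaces of $a$ on $W$ are submodules. Thus $a$ has a single eigenvalue, which is zero by self-duality. The elements of $\mathfrak a_{\bar1}$ square to zero.

So a homogeneous basis of $\mathfrak a$ acts by supercommuting nilpotent operators, and the submodule $W^{\mathfrak a}$ is nonzero. Then $\mathfrak aW=0$, a contradiction. ∎

From now on $\perp$ refers to $B_f$.

**Proposition 2.2.** *For every $f\in\mathfrak g_{\bar0}^*$, at least one of the following holds.*

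- **(I)** *There is a nonzero abelian ideal $\mathfrak a$ with $f(\mathfrak a)=0$.*
- **(II)** *There is an abelian ideal $\mathfrak a$ with $\mathfrak a^\perp\ne\mathfrak g$.*
- **(III)** *$\mathfrak g$ is $0$, $kz$ or $kz\oplus ky$, where $z$ is even and central, $f(z)\neq0$, $y$ is odd and $[y,y]=z$.*

*Proof.* Assume that $\mathfrak g\neq0$ and that (I) and (II) fail. If $\mathfrak a$ is an abelian ideal, then $[\mathfrak g,\mathfrak a]\subseteq\mathfrak a\cap\ker f$. So $\mathfrak a\cap\ker f$ is an abelian ideal, and must be zero. Hence $\mathfrak a$ is central, even, and of dimension at most one. Since $\mathfrak g$ is solvable, its centre is therefore a line $kz$ with $f(z)\ne0$, and this is its only nonzero abelian ideal.

Suppose $\mathfrak g\ne kz$, and let $W=\mathfrak b/kz$ be any minimal ideal of $\mathfrak g/kz$. It is abelian. The bracket $W\times W\to kz$ is an invariant form, which is nonzero because $\mathfrak b$ is not abelian. Thus $W\cong W^*$, and $W$ is trivial and one-dimensional by Lemma 2.1. It is odd since the form is nonzero. After scaling,
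$$\mathfrak b=kz\oplus ky,\qquad [y,y]=z,\qquad[\mathfrak g,y]\subseteq kz .$$

The centralizer $\mathfrak c$ of $\mathfrak b$ is an ideal, and $\mathfrak g=\mathfrak c\oplus ky$. Suppose $\mathfrak c\ne kz$. The same argument, applied to a minimal ideal inside $\mathfrak c/kz$, gives an odd $y'\in\mathfrak c$ with $[y',y']=-z$ and $[\mathfrak g,y']\subseteq kz$. Then $kz\oplus k(y+y')$ is an abelian ideal of dimension two, which is impossible. So $\mathfrak g=\mathfrak b$. ∎

### 2.2. Induction from $\mathfrak a^\perp$

Let $\mathfrak a$ be an abelian ideal. By the Jacobi identity, $\mathfrak h=\mathfrak a^\perp$ is a subalgebra. It contains $\mathfrak a$ and depends only on $f|_{\mathfrak a}$.

**Lemma 2.3.**

1. *A polarization $\mathfrak p$ of $f|_{\mathfrak h}$ in $\mathfrak h$ is a polarization of $f$ in $\mathfrak g$, and $\mathfrak a$ acts on $\operatorname{ind}_{\mathfrak p}^{\mathfrak h}k_f$ through $f$.*
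2. *If $N$ is a simple $\mathfrak h$-module on which $\mathfrak a$ acts through $f$, then $\operatorname{ind}_{\mathfrak h}^{\mathfrak g}N$ is simple.*

*Proof.* (1) The ideal $\mathfrak a$ lies in the radical of $B_f|_{\mathfrak h}$, hence in $\mathfrak p$. So every isotropic subspace of $\mathfrak g$ containing $\mathfrak p$ lies in $\mathfrak h$, and equals $\mathfrak p$. The elements $a-f(a)$ with $a\in\mathfrak a$ kill the generator of the induced module. Their span is stable under $\operatorname{ad}\mathfrak h$, so they kill the whole module.

(2) Filter $M=\operatorname{ind}_{\mathfrak h}^{\mathfrak g}N$ by PBW degree, so that $\operatorname{gr}M=S(\mathfrak g/\mathfrak h)\otimes N$. For $a\in\mathfrak a$, commute $a-f(a)$ past a monomial. Induction on the degree shows that $a-f(a)$ lowers the filtration by one, and that it acts on $\operatorname{gr}M$ as the superderivation extending $x\mapsto f([a,x])$.

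By the definition of $\mathfrak h$, these superderivations include all partial derivatives of $S(\mathfrak g/\mathfrak h)$. As the characteristic is zero, every nonzero submodule meets $1\otimes N$. It therefore equals $M$. ∎

### 2.3. Change of polarization

**Lemma 2.4.** *Let $\mathfrak a$ be an abelian ideal and $\mathfrak p$ a polarization of $f$. Then $\mathfrak p'=\mathfrak a+(\mathfrak p\cap\mathfrak a^\perp)$ is a polarization of $f$, and $M(f,\mathfrak p)$ and $M(f,\mathfrak p')$ have the same annihilator.*

*Proof.* The space $\mathfrak p+(\mathfrak a\cap\mathfrak p^\perp)$ is isotropic, so $\mathfrak a\cap\mathfrak p^\perp=\mathfrak a\cap\mathfrak p$. Put $\mathfrak s=\mathfrak p\cap\mathfrak a^\perp$ and $W=\mathfrak a/(\mathfrak a\cap\mathfrak p)$. Then $B_f$ gives a perfect pairing of $\mathfrak p/\mathfrak s$ with $W$. The pairing is $\mathfrak s$-invariant, since $f([\mathfrak s,[\mathfrak p,\mathfrak a]])=0$. In particular the isotropic subalgebra $\mathfrak p'$ has the same dimension as $\mathfrak p$, so it is a polarization.

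Let $\mathfrak l=\mathfrak p+\mathfrak a$. By Lemma 1.1 and transitivity, it suffices to compare the annihilators of
$$N=\operatorname{ind}_{\mathfrak p}^{\mathfrak l}k_f\qquad\text{and}\qquad N'=\operatorname{ind}_{\mathfrak p'}^{\mathfrak l}k_f .$$

Choose homogeneous $a_1,\dots,a_n\in\mathfrak a$ giving a basis of $W$, and put $t_i=a_i-f(a_i)$. By the PBW theorem, $N$ is the polynomial superalgebra $k[t_1,\dots,t_n]$. Let $\partial_i$ be its left partial derivatives. An element $a\in\mathfrak a$ with image $\sum c_ia_i$ in $W$ acts as $f(a)+\sum c_it_i$. A homogeneous $x\in\mathfrak p$, with matrix $(c_{ji}(x))$ on $W$, acts as
$$\sum_i f([x,a_i])\,\partial_i+\sum_{i,j}c_{ji}(x)\,t_j\partial_i+f(x)+\tfrac12\operatorname{str}_W(x).\tag{2.1}$$
So the action is a homomorphism $\phi:U(\mathfrak l)\to\mathcal A$, where $\mathcal A$ is the algebra generated by the $t_i$ and $\partial_i$. This is a matrix algebra over a Weyl algebra, and hence is simple.

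Consider the $\mathcal A$-module $D=\mathcal A/\sum_i\mathcal At_i=k[\partial_1,\dots,\partial_n]\,\delta$, where $\delta$ is the class of $1$. We have $t_j\partial_i\delta=0$ for $i\neq j$, and $t_i\partial_i\delta=-(-1)^{|a_i|}\delta$. It follows that
$$a\delta=f(a)\delta\quad(a\in\mathfrak a),\qquad x\delta=\big(f(x)-\tfrac12\operatorname{str}_W(x)\big)\delta\quad(x\in\mathfrak s).$$
Now $\mathfrak l/\mathfrak p'\cong\mathfrak p/\mathfrak s\cong W^*$ as $\mathfrak s$-modules. So $\mathfrak p'$ acts on $\delta$ through $f+\theta_{\mathfrak l/\mathfrak p'}$, and we obtain a homomorphism $N'\to D$.

Choose homogeneous $x_i\in\mathfrak p$ dual to the $a_i$ under $B_f$. They give a basis of $\mathfrak l/\mathfrak p'$. By (2.1), $x_i$ acts on $D$ as $\partial_i$ plus an operator that preserves the degree in the $\partial$'s. Thus the PBW basis of $N'$ maps to the monomial basis of $D$ modulo terms of lower degree, and $N'\cong D$.

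Both $N$ and $D$ are faithful $\mathcal A$-modules, so both have annihilator $\ker\phi$ in $U(\mathfrak l)$. ∎

## 3. The Dixmier map

**Theorem 3.1.** *Every $f\in\mathfrak g_{\bar0}^*$ has a polarization $\mathfrak p$ for which $M(f,\mathfrak p)$ is simple. The ideal*
$$I(f)=I_{\mathfrak g}(f):=\operatorname{Ann}M(f,\mathfrak p)$$
*is the same for all polarizations of $f$. In particular, it is primitive.*

*Proof.* We use induction on $\dim\mathfrak g$ and the cases of Proposition 2.2.

In case (I), $\mathfrak a$ lies in the radical of $B_f$, hence in every polarization. The polarizations and their induced modules all come from $\mathfrak g/\mathfrak a$, and the inductive hypothesis applies.

In case (II), put $\mathfrak h=\mathfrak a^\perp$. The first assertion follows from the inductive hypothesis and Lemma 2.3. For the second, Lemma 2.4 replaces any polarization by one contained in $\mathfrak h$ without changing the annihilator. That annihilator is then $\operatorname{ind}I_{\mathfrak h}(f|_{\mathfrak h})$.

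In case (III), the only polarization is $\mathfrak g_{\bar0}$. The module either is one-dimensional, or has dimension $1|1$ with $y$ acting invertibly. In both cases it is simple. ∎

The proof also gives the following rules.

**Corollary 3.2.** *Let $\mathfrak a$ be an abelian ideal.*

1. *If $f(\mathfrak a)=0$, then $I(f)$ is the preimage of $I_{\mathfrak g/\mathfrak a}(f)$.*
2. *With $\mathfrak h=\mathfrak a^\perp$, we have $I(f)=\operatorname{ind}I_{\mathfrak h}(f|_{\mathfrak h})$.*

For $Z\in\mathcal Z$, apply Theorem 3.1 over the field $K$ of §1.4 and define
$$I(Z)=I(\eta_Z)\cap U .$$
This ideal is prime, because $AB\subseteq I(Z)$ implies $(A\otimes K)(B\otimes K)\subseteq I(\eta_Z)$.

Extension of scalars does not change $\Gamma$. For $\nu\in\Gamma$, translation identifies the function fields of $Z$ and $Z+\nu$, so
$$I(\eta_Z+\nu)\cap U=I(Z+\nu),\qquad I_0(\eta_Z+\nu)\cap U_0=I_0(Z+\nu).\tag{3.1}$$

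## 4. Modules induced from the even part

### 4.1. A flag of standard modules

Let $\mathfrak q$ be a polarization of $f$ in $\mathfrak g_{\bar0}$, and put
$$E(f,\mathfrak q)=\operatorname{ind}_{\mathfrak q}^{\mathfrak g}k_f=\operatorname{ind}_{\mathfrak g_{\bar0}}^{\mathfrak g}V(f,\mathfrak q).$$
Its annihilator $J(f)=J_{\mathfrak g}(f)=\operatorname{ind}I_0(f)$ does not depend on $\mathfrak q$. The next lemma is our version of the flag in [DSY19, §4.1].

**Lemma 4.1.** *Let $\mathfrak a$ be an abelian ideal with $f(\mathfrak a)=0$. Then $E(f,\mathfrak q)$ has a finite filtration whose factors are $\mathfrak g/\mathfrak a$-modules of the form $E(f+\nu,\mathfrak q/\mathfrak a_{\bar0})$, with $\nu\in\Gamma$.*

*Proof.* Since $f([\mathfrak g_{\bar0},\mathfrak a_{\bar0}])=0$, we have $\mathfrak a_{\bar0}\subseteq\mathfrak q$. The subalgebra $\mathfrak b=\mathfrak q\oplus\mathfrak a_{\bar1}$ has $\mathfrak a_{\bar1}$ as an odd abelian ideal, and
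$$\operatorname{ind}_{\mathfrak q}^{\mathfrak b}k_f=\textstyle\bigwedge\mathfrak a_{\bar1}\otimes k_{f+\theta_{\mathfrak b/\mathfrak q}} .$$
The subspaces given by $\bigwedge^{\ge j}\mathfrak a_{\bar1}$ are submodules, and $\mathfrak a_{\bar1}$ kills their successive quotients. By Lie's theorem for $\mathfrak q$ and (W2), this filtration refines to one whose factors are characters $k_{f+\nu}$ with $\nu\in\Gamma$.

Inducing to $\mathfrak g$ gives a filtration of $E(f,\mathfrak q)$ with factors $\operatorname{ind}_{\mathfrak b}^{\mathfrak g}k_{f+\nu}$. By (W1), $f+\nu$ vanishes on $\mathfrak a$. Finally, $\mathfrak b/\mathfrak a=\mathfrak q/\mathfrak a_{\bar0}$ is a polarization of $f+\nu$ in $(\mathfrak g/\mathfrak a)_{\bar0}$, because $\nu\in X$. ∎

### 4.2. Annihilators

**Theorem 4.2.** *For every $f\in\mathfrak g_{\bar0}^*$ there are $\nu_1,\dots,\nu_s\in\Gamma$ such that*
$$I(f+\nu_1)\cdots I(f+\nu_s)\subseteq U\,I_0(f).$$
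*The same holds with $f$ replaced by any $Z\in\mathcal Z$.*

*Proof.* We first show, by induction on $\dim\mathfrak g$, that $J(f)$ contains a product of ideals $I(f+\nu)$ with $\nu\in\Gamma$.

In case (I), apply the inductive hypothesis to each factor in Lemma 4.1, and use Corollary 3.2(1) and (W1). The product of the annihilators of the factors, taken in the order of the filtration, kills $E(f,\mathfrak q)$.

In case (II), put $\mathfrak h=\mathfrak a^\perp$. Then $\mathfrak h_{\bar0}$ is the orthogonal of $\mathfrak a_{\bar0}$ in $\mathfrak g_{\bar0}$. By Lemma 2.3(1) for $\mathfrak g_{\bar0}$, we may choose $\mathfrak q\subseteq\mathfrak h_{\bar0}$. This gives $J(f)=\operatorname{ind}J_{\mathfrak h}(f|_{\mathfrak h})$.

By induction and (W2), the ideal $J_{\mathfrak h}(f|_{\mathfrak h})$ contains a product of ideals $I_{\mathfrak h}((f+\nu_j)|_{\mathfrak h})$ with $\nu_j\in\Gamma$. By (W1), $f+\nu_j$ agrees with $f$ on $\mathfrak a$. So the orthogonal of $\mathfrak a$ for $f+\nu_j$ is still $\mathfrak h$, and Corollary 3.2(2) gives
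$$\operatorname{ind}I_{\mathfrak h}((f+\nu_j)|_{\mathfrak h})=I(f+\nu_j).$$
Lemma 1.1 finishes this case.

In case (III), $J(f)=I(f)$. This completes the induction.

Now $\theta=\theta_{\mathfrak g/\mathfrak g_{\bar0}}$ belongs to $\Gamma$. The ideal $J(f-\theta)$ is the annihilator of $U\otimes_{U_0}V(f,\mathfrak q)$, so it lies in $UI_0(f)$. This proves the first assertion.

For the second, apply the first to $\eta_Z$ and intersect with $U$. A basis of $U$ as a right $U_0$-module is also a basis of $U\otimes K$ over $U_0\otimes K$. Hence $(U\otimes K)I_0(\eta_Z)\cap U=UI_0(Z)$, and (3.1) gives the result. ∎

## 5. Restriction to the even part

### 5.1. The primes under $I(f)$

Let $\mathfrak p$ be a polarization of $f$ in $\mathfrak g$. By (W2), we can choose odd weights $\beta_1,\dots,\beta_m$ whose restrictions are the weights of $\mathfrak p_{\bar0}$ on $\mathfrak g_{\bar1}/\mathfrak p_{\bar1}$, counted with multiplicity. Put
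$$\Sigma=\{\tfrac12(\pm\beta_1\pm\dots\pm\beta_m)\}\subseteq\Gamma ,$$
with $\Sigma=\{0\}$ if $m=0$. Note that $\Sigma=-\Sigma$.

**Proposition 5.1.** *As a $\mathfrak g_{\bar0}$-module, $M(f,\mathfrak p)$ has a filtration with factors $V(f+\nu,\mathfrak p_{\bar0})$, one for each choice of signs in $\nu=\frac12\sum\pm\beta_i$. The canonical generator lies in the lowest term.*

*Proof.* Let $v$ be the canonical generator. Let $F_j$ be the $U_0$-span of the vectors $y_1\cdots y_iv$ with $i\le j$ and $y_1,\dots,y_i\in\mathfrak g_{\bar1}$. Modulo $F_{j-1}$, the vector $y_1\cdots y_jv$ is alternating in the $y$'s, and it vanishes if $y_j\in\mathfrak p_{\bar1}$. So there is a surjection
$$U_0\otimes_{U(\mathfrak p_{\bar0})}\Big(\textstyle\bigwedge^j(\mathfrak g_{\bar1}/\mathfrak p_{\bar1})\otimes kv\Big)\longrightarrow F_j/F_{j-1}.\tag{5.1}$$

Fix a homogeneous basis of a complement of $\mathfrak p$, with the even elements first. By (5.1) and induction, $F_j$ is spanned by the ordered monomials with at most $j$ odd factors, applied to $v$. These vectors are linearly independent by the PBW theorem. Hence (5.1) is an isomorphism.

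The algebra $\mathfrak p_{\bar0}$ acts on $v$ through $f+\theta_{\mathfrak g_{\bar0}/\mathfrak p_{\bar0}}-\frac12\sum\beta_i$. Its weights on $\bigwedge(\mathfrak g_{\bar1}/\mathfrak p_{\bar1})$ are the sums of the $\beta_i$ over subsets of $\{1,\dots,m\}$. Refining by Lie's theorem gives the filtration, and its lowest term is $F_0=U_0v$. ∎

**Corollary 5.2.** *Let $P=I(Z)$ with $Z\in\mathcal Z$, or let $P=I(f)$ and $Z=\overline{Gf}$. Form $\Sigma$ from a polarization of $\eta_Z$ or of $f$, respectively. Then the primes minimal over $P\cap U_0$ are exactly the $I_0(Z+\nu)$ with $\nu\in\Sigma$. Moreover, $\operatorname{GKdim}U/P=d(Z)$.*

*Proof.* Apply Proposition 5.1 to $\eta_Z$ and use (3.1), or apply it to $f$. In both cases $P\cap U_0$ lies in each $I_0(Z+\nu)$ and contains a product of these ideals. There are no strict inclusions among them, by (1.1) and Lemma 1.3(2) for $\mathfrak g_{\bar0}$. So they are the minimal primes. The last assertion follows from Lemma 1.3(1). ∎

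### 5.2. The centre of symmetry

**Lemma 5.3.** *Let $Z,Z'\in\mathcal Z$. Let $\Sigma,\Sigma'\subseteq X$ be finite nonempty sets with $\Sigma=-\Sigma$ and $\Sigma'=-\Sigma'$. If*
$$\{Z+\nu\mid\nu\in\Sigma\}=\{Z'+\nu'\mid\nu'\in\Sigma'\},$$
*then $Z=Z'$.*

*Proof.* The hypothesis gives $Z'=Z+\mu$ for some $\mu\in X$. The stabilizer $X_Z$ of $Z$ in $X$ is a Zariski closed subgroup. In characteristic zero it is therefore a linear subspace.

In the vector space $X/X_Z$, the images satisfy $\overline\Sigma=\bar\mu+\overline{\Sigma'}$. The finite sets $\overline\Sigma$ and $\overline{\Sigma'}$ are symmetric, so each has average zero. Taking averages gives $\bar\mu=0$. ∎

An orbit is determined by its closure, so Corollary 5.2 and Lemma 5.3 prove Theorem 0.2.

## 6. Classification of prime and primitive ideals

**Theorem 6.1.** *The map $Z\mapsto I(Z)$ is a bijection from $\mathcal Z$ onto the set of prime ideals of $U$. Moreover, $I(\overline{Gf})=I(f)$ for all $f\in\mathfrak g_{\bar0}^*$.*

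*Proof.* Injectivity follows from Corollary 5.2, Theorem 1.2(2) and Lemma 5.3.

Let $P$ be a prime ideal. Among the annihilators of nonzero left $U_0$-submodules of $U/P$, choose a maximal one, $Q$. It is prime, so $Q=I_0(Z)$ for some $Z\in\mathcal Z$. It contains $P\cap U_0$, so
$$d(Z)\le\operatorname{GKdim}U/P.\tag{6.1}$$

The graded subspace $T=\{b\in U/P\mid Qb=0\}$ is nonzero. By Theorem 4.2, some product $A$ of ideals $I(Z+\nu)$, with $\nu\in\Gamma$, lies in $UQ$. Then $AT=0$. Since $A$ is two-sided, it kills the nonzero ideal of $U/P$ generated by $T$.

As $P$ is prime, we get $A\subseteq P$, and hence $I(Z+\nu)\subseteq P$ for some $\nu$. By Corollary 5.2 and (1.1), $\operatorname{GKdim}U/I(Z+\nu)=d(Z)$. Now (6.1) and Lemma 1.3(2) force $P=I(Z+\nu)$. This proves surjectivity.

In particular, $I(f)=I(Z)$ for some $Z\in\mathcal Z$. Corollary 5.2 describes the primes minimal over $I(f)\cap U_0$ in two ways, and Lemma 5.3 gives $Z=\overline{Gf}$. ∎

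**Theorem 6.2.** *The map $f\mapsto I(f)$ induces a bijection from $\mathfrak g_{\bar0}^*/G$ onto the set of primitive ideals of $U$.*

*Proof.* The ideals $I(f)$ are primitive by Theorem 3.1. By Theorem 6.1, $I(f)=I(f')$ if and only if $\overline{Gf}=\overline{Gf'}$. This is equivalent to $Gf=Gf'$, since an orbit is open in its closure.

Let $L$ be a simple $\mathfrak g$-module with annihilator $P$. It is finitely generated over $U_0$, so it has a simple $\mathfrak g_{\bar0}$-quotient $V$. Adjunction and (1.2) give an embedding
$$L\hookrightarrow\operatorname{Hom}_{U_0}(U,V)\cong U\otimes_{U_0}(V\otimes k_\chi).$$

By Theorem 1.2(1), $\operatorname{Ann}(V\otimes k_\chi)=I_0(f)$ for some $f$. Every two-sided ideal contained in $UI_0(f)$ kills the module on the right. So Theorem 4.2 gives $I(f+\nu)\subseteq P$ for some $\nu\in\Gamma$.

On the other hand, $P\cap U_0\subseteq\operatorname{Ann}V=I_0(f-\chi)$. With (1.1) and Corollary 5.2, this yields
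$$\operatorname{GKdim}U/P\ \ge\ d(\overline{Gf})=\operatorname{GKdim}U/I(f+\nu).$$
By Lemma 1.3(2), $P=I(f+\nu)$. ∎

## 7. Consequences

### 7.1. Comparison with the even part

**Corollary 7.1.**

1. *A prime ideal $P$ of $U$ is determined by $P\cap U_0$.*
2. *The map $I_0(Z)\mapsto I(Z)$ is a bijection between the prime spectra of $U_0$ and $U$. It preserves Gelfand–Kirillov dimension, matches the primitive ideals, and commutes with all automorphisms of $\mathfrak g$.*

*Proof.* Part (1) follows from Theorem 6.1, Corollary 5.2 and Lemma 5.3. Part (2) follows from Theorems 1.2, 6.1 and 6.2 and Corollary 5.2. Equivariance holds because $I(f)$ does not depend on the polarization. ∎

**Remark 7.2.** The module $M(f,\mathfrak p)$ is finite-dimensional exactly when $f\in X$. In that case its dimension is $2^{\lceil r/2\rceil}$, where $r$ is the rank of $B_f$ on $\mathfrak g_{\bar1}$. This special case of Theorem 6.2 is Sergeev's classification [Se99]. The centre of symmetry is then the normalized trace of $\mathfrak g_{\bar0}$ on the module.

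### 7.2. Inclusions

Mathieu's theorem holds up to shifts by $\Gamma$.

**Theorem 7.3.** *Let $Z,Z'\in\mathcal Z$.*

1. *If $I(Z)\subseteq I(Z')$, then $Z'\subseteq Z+\nu$ for some $\nu\in\Gamma$.*
2. *If $Z'\subseteq Z$, then $I(Z+\nu)\subseteq I(Z')$ for some $\nu\in\Gamma$.*
3. *If $\mathfrak g_{\bar0}$ acts nilpotently on $\mathfrak g_{\bar1}$, then the bijection of Theorem 6.2 is a homeomorphism for the quotient Zariski topology and the Jacobson topology.*

*Proof.* (1) Each prime minimal over $I(Z')\cap U_0$ contains a prime minimal over $I(Z)\cap U_0$. Apply Corollary 5.2 and Theorem 1.2(3).

(2) Let $v$ be the canonical generator of a module $M(\eta_{Z'},\mathfrak p)$. By Proposition 5.1, $v$ is killed by $I_0(Z'+\mu)$ for some $\mu\in\Gamma$. By Theorem 1.2(3), it is also killed by $I_0(Z+\mu)$. Theorem 4.2 now gives a product of ideals $I(Z+\nu)$ that kills $v$. This product is two-sided, so it kills the whole module and lies in $I(Z')$. Since $I(Z')$ is prime, it contains one of the factors.

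(3) Here $\Gamma=0$. By (1) and (2), $I(Z)\subseteq I(f)$ if and only if $f\in Z$. The closed subsets of the primitive spectrum are the finite unions of sets $\{P\mid P\supseteq I(Z)\}$. The closed $G$-stable subsets of $\mathfrak g_{\bar0}^*$ are the finite unions of members of $\mathcal Z$. So the two families correspond. ∎

**Example 7.4.** The shifts cannot be dropped in general. Let $\mathfrak g=\mathfrak{gl}(1|1)$, with even basis $h,z$ and odd basis $x,y$, where
$$[h,x]=x,\qquad[h,y]=-y,\qquad[x,y]=z,$$
and the other brackets of basis elements vanish. The group $G$ is trivial. Write $f=(a,c)$ for $f(h)=a$ and $f(z)=c$.

For $c\ne0$, the module $M(f,\mathfrak p)$ is two-dimensional and $h$ has eigenvalues $a\pm\frac12$. For $c=0$, it is one-dimensional and $h$ acts by $a$. Thus $h^2-\frac14$ lies in $I(0,c)$ for every $c\neq0$, but not in $I(0,0)$. The Dixmier map of $\mathfrak{gl}(1|1)$ is therefore bijective but not continuous.
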